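# The logarithm law for unipotent flows via one random congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the Athreya–Margulis logarithm law for unipotent flows on the space of unimodular lattices, in all dimensions and for all unipotent flows. It replaces the integral formulas of Siegel and Rogers by Chebyshev's inequality for a random linear form modulo a prime. It uses no ergodicity, mixing or equidistribution. An appendix, not needed for the logarithm law, recovers the random Minkowski theorem without Eisenstein series.

## 1. Introduction

Let $n\ge2$. Let $X_n=\mathrm{SL}_n(\mathbb R)/\mathrm{SL}_n(\mathbb Z)$ be the space of lattices of covolume one in $\mathbb R^n$, and let $\mu$ be its unique $\mathrm{SL}_n(\mathbb R)$-invariant probability measure. Put
$$\alpha_1(\Lambda)=\max_{0\ne v\in\Lambda}\frac1{\|v\|}.$$

**Theorem 1** (Athreya–Margulis [1, Theorem 2.1]). *Let $(u_t)_{t\in\mathbb R}$ be a nontrivial unipotent one-parameter subgroup of $\mathrm{SL}_n(\mathbb R)$. For $\mu$-almost every $\Lambda$,*
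$$\limsup_{t\to+\infty}\frac{\log\alpha_1(u_t\Lambda)}{\log t}=\frac1n .$$
*If $n=2$, this upper limit is at least $1/2$ for every $\Lambda$ whose orbit is not periodic.*

### Previous proofs

The main difficulty is the lower bound for $n\ge3$. I know of two approaches that cover all unipotent flows.

1. Athreya and Margulis [1] prove a "random Minkowski theorem": a random lattice misses a set of volume $V$ with probability $O(1/V)$. They derive it from Siegel's mean value theorem [13] and from Rogers' second moment formula and symmetrization inequality [10, 11]. They then apply it to regions cut out by rational functions that depend on the Jordan form of $u_t$. Counting only primitive vectors makes symmetrization unnecessary, but Rogers' formula is still needed. That formula is a substantial result; see [5, §2] for its history, including an error in the original proof and Schmidt's correct proof.

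2. Kelmer and Yu [3] prove logarithm laws on much more general homogeneous spaces. For $X_n$ with $n\ge3$, they use quantitative decay of matrix coefficients, obtained from effective property (T).

### What is new

The contribution is the proof, which is complete in Sections 2 and 3. Its only inputs are:

- the uniqueness of $\mu$;
- Riemann sums and the basic convergence theorems of integration;
- Chebyshev's inequality and the easy Borel–Cantelli lemma;
- Minkowski's theorem for a rectangle, when $n=2$.

There are two simplifications.

*No moment is computed on $X_n$.* We fix a lattice and bound the probability that a random sublattice of prime index $p$, rescaled, meets or misses a set. Probabilities are at most $1$, so Fatou's lemma transfers these bounds to $\mu$ as $p\to\infty$. No integrability estimate and no uniformity in the lattice is required.

*The target sets are disjoint linear images of one polytope.* Their volumes are immediate, and the construction is the same for all Jordan types.

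The individual devices are known. Averaging over lattices defined by congruences goes back to Rogers [9], and is used in connection with moment formulas in [2, 4]. In those works the limit $p\to\infty$ is taken for averages of unbounded counting functions. The fact that such averaging preserves $\mu$ is standard; see [8, Proposition 2.1]. Pairwise independence of primitive vectors modulo $p$ is the mechanism of "lattice sparsification" in complexity theory [6, 14]. The use of Minkowski's theorem for $n=2$ comes from [1], where the argument is written for $|t|\to\infty$. We add a Farey-neighbour step that makes the times nonnegative.

## 2. A random congruence

Write $|A|$ for Lebesgue measure. A *region* is a bounded Borel set whose boundary has measure zero. A lattice *meets* $A$ if it has a nonzero vector in $A$, and otherwise it *misses* $A$. A nonzero lattice vector is *primitive* if it is not $d$ times a lattice vector for any integer $d\ge2$.

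**Lemma 2.** *Let $A\subset\mathbb R^n$ be a region.*

(i) *We have $\mu\{\Lambda\text{ meets }A\}\le|A|$.*

(ii) *If $n\ge3$, $|A|>0$ and $A\cap(-A)=\emptyset$, then $\mu\{\Lambda\text{ misses }A\}\le 2/|A|$.*

**Proof.** Given a lattice $\Lambda\in X_n$ and a prime $p$, choose $\ell$ uniformly among the $p^n$ homomorphisms $\Lambda\to\mathbb F_p$. Write $\mathbb P_p$ for probability over this choice. Let $\Lambda_\ell$ be $\ker\ell$ rescaled to covolume one. Thus
$$\Lambda_\ell=p^{-1/n}\ker\ell$$
unless $\ell=0$, which has probability $p^{-n}$.

This construction commutes with $\mathrm{SL}_n(\mathbb R)$. So if $\Lambda$ has law $\mu$, then the law of $\Lambda_\ell$ is an invariant probability measure, and therefore equals $\mu$. For each Borel set $E\subset X_n$, this says that $\mu(E)=\int\mathbb P_p(\Lambda_\ell\in E)\,d\mu(\Lambda)$ for every $p$. The integrands are at most $1$, so Fatou's lemma gives
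$$\mu(E)\le\int\limsup_{p\to\infty}\mathbb P_p(\Lambda_\ell\in E)\,d\mu(\Lambda).\tag{1}$$

We now fix $\Lambda$ and a basis of $\Lambda$, and bound the integrand. Implied constants and the meaning of "large $p$" may depend on $\Lambda$, the basis and $A$.

Let $M(R)$ be the number of nonzero vectors of $\Lambda$ in $RA$. By Riemann sums,
$$M(R)/R^n\to|A|\qquad(R\to\infty).$$
Also $M(R)=0$ for small $R$, so $M(R)=O(R^n)$ for all $R>0$. From now on take $R=p^{1/n}$. In our basis, the vectors of $\Lambda\cap RA$ have integer coordinates of size $O(p^{1/n})$.

(i) For large $p$, each nonzero vector of $\Lambda\cap RA$ is nonzero modulo $p$, so it lies in $\ker\ell$ with probability $1/p$. Hence
$$\mathbb P_p(\Lambda_\ell\text{ meets }A)\le \frac{M(R)}p+p^{-n}\longrightarrow|A|.$$
Now apply (1).

(ii) Let $Q$ be the set of primitive vectors of $\Lambda$ in $RA$. Every other vector of $\Lambda\cap RA$ is $d$ times a nonzero vector of $\Lambda\cap(R/d)A$ for some $d\ge2$. By dominated convergence,
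$$\frac{\#Q}{p}\ \ge\ \frac{M(R)}{R^n}-\sum_{d\ge2}\frac{M(R/d)}{R^n}\ \longrightarrow\ \Big(1-\sum_{d\ge2}d^{-n}\Big)|A|\ >\ \frac{|A|}2 .$$
So $\#Q\ge p|A|/2$ for large $p$.

Distinct vectors $v,w\in Q$ are primitive and not opposite, so they are not parallel. Some $2\times2$ minor of their coordinates is therefore a nonzero integer of size $O(p^{2/n})$. Since $n\ge3$, for large $p$ no such integer is divisible by $p$. Thus $v$ and $w$ are linearly independent modulo $p$, and $(\ell(v),\ell(w))$ is uniform on $\mathbb F_p^2$.

The events $\ell(v)=0$, for $v\in Q$, are therefore pairwise independent, each with probability $1/p$. The number $Z$ of them that occur has mean $\#Q/p$ and variance at most $\#Q/p$. By Chebyshev's inequality,
$$\mathbb P_p(\Lambda_\ell\text{ misses }A)\le\mathbb P_p(Z=0)+p^{-n}\le\frac p{\#Q}+p^{-n}\le\frac2{|A|}+p^{-n}.$$
Apply (1) again. ∎

## 3. Proof of Theorem 1

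Write $u_t=\exp(tN)$ with $N\neq0$ nilpotent. Take Jordan coordinates for $N$, multiplied by a common constant so that they preserve volume. Let $x,y$ be the last two coordinates of a block of size at least two. On these, $u_t$ acts by
$$(x,y)\mapsto(x+ty,\ y).$$
Its action on the other coordinates will not matter. Changing the norm changes $\log\alpha_1$ by a bounded amount, so we may use the maximum norm in these coordinates. We will use the evident inequality
$$\alpha_1(u_s\Lambda)\le\|u_{-s}\|\,\alpha_1(\Lambda).\tag{2}$$

**Upper bound.** Let $\delta>0$. By the invariance of $\mu$ and Lemma 2(i) for a cube,
$$\mu\{\alpha_1(u_k\Lambda)>k^{1/n+\delta}\}\le2^nk^{-1-n\delta}\qquad(k=1,2,\dots).$$
This is summable. So for almost every $\Lambda$ we have $\alpha_1(u_k\Lambda)\le k^{1/n+\delta}$ for all large $k$. By (2) with $0\le s\le1$, it follows that $\alpha_1(u_t\Lambda)=O(t^{1/n+\delta})$ for real $t\ge1$. Let $\delta\to0$ along a sequence.

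**Lower bound for $n\ge3$.** Put
$$D=\{v\in(0,1)^n:\ x<y\},\qquad A_k=u_{-k}\big(k^{-1/n}D\big)\quad(k=1,2,\dots).$$
Then $|A_k|=1/(2k)$. On $A_k$ we have $y>0$ and $-k<x/y<1-k$. So the $A_k$ are disjoint polytopes in the half-space $y>0$. For each $K$, Lemma 2(ii) gives
$$\mu\{\Lambda\text{ misses }A_K\cup\dots\cup A_L\}\le\frac4{\sum_{k=K}^L1/k}\longrightarrow0\qquad(L\to\infty).$$
Hence almost every $\Lambda$ meets infinitely many $A_k$. If $\Lambda$ meets $A_k$, then $u_k\Lambda$ meets $k^{-1/n}D$, and so $\alpha_1(u_k\Lambda)>k^{1/n}$.

**Lower bound for $n=2$.** Suppose first that $\Lambda$ meets the line $y=0$. Then it has a basis $(a,0),(b,1/a)$, so $u_{a^2}\Lambda=\Lambda$ and the orbit is periodic. Such lattices also form a null set, by Lemma 2(i) applied to segments of that line. For both assertions of the theorem, it therefore suffices to treat every $\Lambda$ that misses the line.

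Let $\varepsilon>0$. Minkowski's theorem gives a nonzero vector $(a,b)\in\Lambda$ with $|a|\le1/\varepsilon$ and $|b|\le\varepsilon$. We may take it primitive, with $b>0$. Complete it to a basis by a vector $(c,d)$ with $ad-bc=1$. After adding a multiple of $(a,b)$ to $(c,d)$, we may assume $0<d\le b$. Then $|ad|\le1$, so
$$t:=-\frac cd=\frac{1-ad}{bd}\quad\text{satisfies}\quad0\le t\le\frac2{d^2}.$$
Since $u_t(c,d)=(0,d)$, we obtain
$$\alpha_1(u_t\Lambda)\ge\frac1d\ge\max\Big(\frac1\varepsilon,\ \sqrt{t/2}\Big).$$
As $\varepsilon\to0$, the first of these two bounds and (2) force $t\to+\infty$. The second then shows that the upper limit is at least $1/2$.

This completes the proof of Theorem 1. ∎

## Appendix. The random Minkowski theorem

Nothing here is used above. We show that the other principal result of [1] also has a short proof.

**Theorem 3** ([1, Theorem 2.2], with different constants). *If $A\subset\mathbb R^n$ is measurable and $|A|>0$, then*
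$$\mu\{\Lambda\text{ misses }A\}\le C_n/|A|,$$
*where $C_2=\pi^2$ and $C_n=4$ for $n\ge3$.*

**Reduction, and the case $n\ge3$.** Lemma 2(i) extends to all measurable sets, by covering them with countably many boxes. Let $H$ be an open coordinate half-space. Either $H$ or $-H$ contains at least half the volume of $A$. So it suffices to prove the bound with constant $C_n/2$ for sets $A\subset H$ of finite volume.

Choose a finite union $U$ of bounded open boxes in $H$ with $|U\triangle A|<\varepsilon$. A lattice that misses $A$ either misses $U$ or meets $U\setminus A$. Therefore
$$\mu\{\Lambda\text{ misses }A\}\le\mu\{\Lambda\text{ misses }U\}+\varepsilon.$$
It remains to show that $\mu\{\Lambda\text{ misses }U\}\le C_n/(2|U|)$. For $n\ge3$ this is Lemma 2(ii).

**The case $n=2$.** The proof in [1] uses the spectral theory of Eisenstein series from [7]. We instead combine Schmidt's count of pairs [12] with repeated use of the Cauchy–Schwarz inequality.

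For $v=(x,y)\neq0$ put $v^*=(-y,x)/(x^2+y^2)$. The matrices with columns $v$ and $v^*+sv$ parametrize $\mathrm{SL}_2(\mathbb R)$. With $c=6/\pi^2$ and $\varphi$ denoting Euler's function, we use two classical facts:

- $dv\,ds$ is a Haar measure, and gives $X_2$ volume $1/c$;
- $\sum_{1\le j\le z}\varphi(j)/j=cz+O(\log(2+z))$ for $z\geq 0$.

Let $f\ge0$ be a smooth, nonzero function with compact support in $U$. For $R>0$ and $\tau\in\mathbb R$, put
$$F_R(\Lambda)=\frac1R\sum_{v\in\Lambda\text{ primitive}}f(v/R),\qquad h(\tau)=\iint f(v)f(\tau v^*+sv)\,ds\,dv.$$
The function $h$ is smooth and compactly supported, and $\int h=(\int f)^2$.

The primitive vectors of $\mathbb Z^2$ form one $\mathrm{SL}_2(\mathbb Z)$-orbit, and the stabilizer of $(1,0)$ translates $s$ by integers. Unfolding gives $\int F_R\,d\mu=cR\int f$.

Next consider $\int F_RF_S\,d\mu$. Parallel primitive vectors in $H$ are equal. The pairs of primitive vectors with determinant $j\neq0$ form $\varphi(|j|)$ free orbits. These are represented by $((1,0),(a,j))$, where $a$ runs over the invertible residues modulo $j$. By unfolding and a linear change of variables, each such orbit contributes
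$$\frac c{RS}\iint f\Big(\frac vR\Big)f\Big(\frac{av+j(v^*+sv)}S\Big)\,ds\,dv=\frac c{|j|}\,h\Big(\frac j{RS}\Big).$$
Consequently
$$\operatorname{Cov}(F_R,F_S)=\frac c{RS}\int f(v/R)f(v/S)\,dv+W(RS),\tag{3}$$
where
$$W(T)=c\sum_{j\ne0}\frac{\varphi(|j|)}{|j|}\,h(j/T)-c^2T\int h.$$
In particular $\operatorname{Var}F_R=\rho+W(R^2)$, where $\rho=c\int f^2$.

Partial summation gives $W(T)=O_f(\log T)$ for $T\ge2$. For small $T$ the sum over $j$ vanishes, so we can fix $S\in(0,1)$ with $W(S^2)\le0$. The first term in (3) is nonnegative, so Cauchy–Schwarz gives
$$W(RS)\le\operatorname{Cov}(F_R,F_S)\le\sqrt{\rho\,\big(\rho+W(R^2)\big)}\qquad(R>0).\tag{4}$$

Set $T_0=1$, $T_{m+1}=(T_m/S)^2$ and $\kappa_m=W(T_m)/\rho$. Since $\log T_m=(2^{m+1}-2)\log(1/S)$, we have $\kappa_m=O_f(2^m)$. Taking $R=T_m/S$ in (4) gives
$$\kappa_m\le\sqrt{1+\kappa_{m+1}}.$$
If $\kappa_0\ge2$, then $\kappa_1\ge3$, and inductively $\kappa_{m+1}\ge\kappa_m^2-1\ge\frac83\kappa_m$ for all $m\ge1$. This contradicts $\kappa_m=O_f(2^m)$.

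Hence $\kappa_0<2$, that is, $\operatorname{Var}F_1<3\rho$. By Chebyshev's inequality,
$$\mu\{\Lambda\text{ misses }U\}\le\mu\{F_1=0\}\le\frac{3c\int f^2}{(c\int f)^2}=\frac{\pi^2}2\cdot\frac{\int f^2}{(\int f)^2}.$$
Letting $f$ increase to the indicator function of $U$ finishes the proof. ∎
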